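\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\NS{{\rm NS}}

\begin{document}
\title[Picard numbers and Dickson polynomials]
{Picard numbers of smooth surfaces defined by Dickson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the early 1980s, Shioda and Aoki computed the Picard number of the complex
Fermat surface of degree $d$, which is $3d^2+O(d)$. As far as we know, no
sequence of smooth surfaces in $\PP^3$ with faster growth has been found since.

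We show that the Fermat surfaces are not extremal, even asymptotically. For every
$d\ge 3$ we give an explicit smooth surface of degree $d$, defined over the
rationals, whose Picard number is at least $\frac72d^2-O(d)$. The algebraic
classes come from orbits of lines and conics under an abelian group of order
$d^3$, which acts on a covering of degree four of the surface.

In particular, the Picard number of the Fermat surface is exceeded for every
$d\ge7$ prime to $6$ and for all sufficiently large $d$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset\PP^3$ be a smooth complex surface of degree $d$. Its Picard number
$\rho(X)$ is the rank of the N\'eron--Severi group $\NS(X)$, and Hodge theory gives
\begin{equation}\label{eq:hodge}
1\le\rho(X)\le h^{1,1}(X)=\frac{2d^3-6d^2+7d}{3}.
\end{equation}
By the Noether--Lefschetz theorem, a very general surface of degree $d\ge4$
attains the lower bound. The other end of the range is the subject of a classical
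problem. Denote by $\rho_{\max}(d)$ the largest Picard number of a smooth surface
of degree $d$ in $\PP^3$.

\begin{prob}[cf. \cite{Be,RS,Sc}]\label{prob}
How large is $\rho_{\max}(d)$?
\end{prob}

The upper bound in \eqref{eq:hodge} is attained for $d\le4$ and for $d=6$
(see \cite{Be}), and Rams--Sch\"utt \cite{RS} proved that $\rho_{\max}(5)\ge41$.
In large degree the standard example is the Fermat surface
$\Phi_d=\{x^d+y^d+z^d+w^d=0\}$. By work of Shioda and Aoki \cite{Sh,Ao,AS},
\begin{equation}\label{eq:fermat}
\begin{aligned}
\rho(\Phi_d)&=3d^2+O(d),\\
\rho(\Phi_d)&=3(d-1)(d-2)+1\quad\text{if }\gcd(d,6)=1.
\end{aligned}
\end{equation}
The leading term comes from the $3d^2$ lines on $\Phi_d$. To our knowledge,
$3d^2+O(d)$ is the best asymptotic lower bound for $\rho_{\max}(d)$ obtained so far.

\begin{rem}
Smoothness is essential here. Using Chebyshev polynomials and their analogues in
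two variables, Chmutov \cite{Ch} constructed surfaces of degree $d$ with about
$5d^3/12$ nodes. Their resolutions have Picard numbers of order $d^3$, because of
the exceptional curves. We borrow from this construction the use of polynomials
with only two critical values, but we combine them so that no singular point
appears.
\end{rem}

In this paper we raise the leading coefficient from $3$ to $7/2$. Let $D_d$ be the
Dickson polynomial, characterized by $D_d(u+v,uv)=u^d+v^d$.

\begin{thm}\label{thm:intro}
For every $d\ge3$, the surface
\begin{equation}\label{eq:X}
X_d:=\{x^d+y^d+D_d(z,xy)+D_d(w,xy)=0\}\subset\PP^3
\end{equation}
is smooth of degree $d$, and
\begin{equation}\label{eq:bound}
\rho(X_d)\ge
\begin{cases}
\frac12(7d^2-24d+19)&\text{if $d$ is odd},\\[2pt]
\frac12(7d^2-29d+25)&\text{if $d$ is even}.
\end{cases}
\end{equation}
\end{thm}

This settles, in the negative, whether the Fermat surfaces are asymptotically
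extremal for Problem~\ref{prob}. It falls short of solving the problem itself. We
do not determine $\rho_{\max}(d)$, and we do not decide whether
$\rho_{\max}(d)/d^2$ is bounded.

The paper is arranged as follows. Section~2 contains two lemmas, one on Dickson
polynomials and one on Picard numbers of quotient surfaces. In Section~3 we check
that $X_d$ is smooth and write it as a quotient $Y_d/W$, where $Y_d\subset\PP^5$
is a smooth complete intersection and $W$ has order four. The surface $Y_d$ carries
an action of $(\ZZ/d\ZZ)^3$, so its N\'eron--Severi group can be studied one
character at a time, as Shioda did for $\Phi_d$ in \cite{Sh}. The main result
(Theorem~\ref{thm:main}) gives lower bounds for the multiplicities of the
characters. It is proved in Section~4 by computing intersection numbers in orbits
of lines and conics. The lines contribute $2d^2$ to the leading term of
\eqref{eq:bound}, and the conics contribute $\frac32d^2$.

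\section{Preliminaries}
All varieties are considered over $\CC$, and $d\ge3$ is an integer.

\subsection{Dickson polynomials}
\begin{defn}
The {\em Dickson polynomial} of degree $d$ is the unique polynomial
$D_d(z,p)\in\ZZ[z,p]$ such that
\begin{equation}
D_d(u+v,uv)=u^d+v^d.
\end{equation}
\end{defn}

It is weighted homogeneous of degree $d$ when $z$ and $p$ have weights $1$ and $2$,
and $D_d(z,0)=z^d$. Up to scaling, $D_d(z,1)$ is the Chebyshev polynomial.

\begin{lem}\label{lem:crit}
The critical values of $t^d+t^{-d}$ on $\CC^*$, and those of $D_d(z,1)$ on $\CC$,
belong to $\{2,-2\}$.
\end{lem}
\begin{proof}
The critical points of $t^d+t^{-d}$ are the solutions of $t^{2d}=1$. If $z$ is a
critical point of $D_d(z,1)$, write $z=t+t^{-1}$. By the chain rule, $t$ is a
critical point of $D_d(t+t^{-1},1)=t^d+t^{-d}$.
\end{proof}

\subsection{N\'eron--Severi groups of quotients}
For a smooth projective surface $Y$, put $N(Y):=\NS(Y)\otimes\CC$. We extend the
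intersection pairing to a Hermitian form $\langle\ ,\ \rangle$ on $N(Y)$.

Let $G$ be a finite abelian group of automorphisms of $Y$, with character group
$\widehat G$. Then
\begin{equation}
N(Y)=\bigoplus_{\chi\in\widehat G}N_\chi,\qquad
N_\chi:=\{c\mid g_*c=\chi(g)c\ \text{ for all }g\in G\}.
\end{equation}
An automorphism $\sigma$ of $Y$ which normalizes $G$ acts on $\widehat G$, and it
maps $N_\chi$ isomorphically onto $N_{\sigma\chi}$.

\begin{lem}\label{lem:quot}
Let $W$ be a finite group of automorphisms of $Y$ which normalizes $G$, and suppose
that $X:=Y/W$ is smooth. If $\Sigma\subset\widehat G$ is a set of non-trivial
characters, each with trivial stabilizer in $W$, then
\[
\rho(X)\ge1+\frac1{|W|}\sum_{\chi\in\Sigma}\dim N_\chi .
\]
\end{lem}
\begin{proof}
The quotient map $\pi$ satisfies $\pi_*\pi^*=|W|$ and
$\pi^*\pi_*=\sum_{\sigma\in W}\sigma_*$. Hence $N(X)\cong N(Y)^W$. If $\chi$ has
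trivial stabilizer, the $W$-invariant part of
$\bigoplus_{\sigma\in W}N_{\sigma\chi}$ is isomorphic to $N_\chi$. So the orbits
meeting $\Sigma$ contribute at least $|W|^{-1}\sum_{\chi\in\Sigma}\dim N_\chi$ to
$\dim N(Y)^W$. The sum of the translates of an ample class under the finite group
$GW$ is one more non-zero invariant class, and it belongs to the trivial character.
\end{proof}

\section{Main result}
Let $X=X_d$ be the surface \eqref{eq:X}. For example, $X_7$ is the zero locus of
\[
x^7+y^7+z^7+w^7-7xy(z^5+w^5)+14x^2y^2(z^3+w^3)-7x^3y^3(z+w).
\]

\begin{prop}\label{prop:X}
The surface $X$ is smooth.
\end{prop}
\begin{proof}
The planes $x=0$ and $y=0$ cut out Fermat curves of degree $d$ on $X$. These curves
are smooth, so $X$ is smooth along them.

A singular point with $xy\ne0$ has a representative with $xy=1$. It gives a
critical point, with critical value $0$, of the function
\[
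(x^d+x^{-d})+D_d(z,1)+D_d(w,1)
\]
on $\CC^*\times\CC^2$. By Lemma~\ref{lem:crit}, every critical value of this
function has the form $\pm2\pm2\pm2$, which is not zero.
\end{proof}

In $\PP^5$, with coordinates $(x_1:y_1:x_2:y_2:x_3:y_3)$, consider
\begin{equation}
Z:=\{x_1y_1=x_2y_2=x_3y_3\},\qquad
Y=Y_d:=Z\cap\Big\{\sum_{i=1}^3(x_i^d+y_i^d)=0\Big\}.
\end{equation}
Let $\sigma_i$ be the involution exchanging $x_i$ and $y_i$. Let $\Gamma$ be the
group of order $48$ generated by the $\sigma_i$ and the permutations of the indices
$1,2,3$. It preserves $Z$ and $Y$. Put
\[
W:=\{1,\sigma_2,\sigma_3,\sigma_2\sigma_3\}\subset\Gamma .
\]
The open subset $T\subset Z$ on which $x_1y_1\neq0$ is a torus under coordinatewise
multiplication. We identify it with $(\CC^*)^3/\{\pm(1,1,1)\}$ by
\begin{equation}
[t_1,t_2,t_3]:=(t_1:t_1^{-1}:t_2:t_2^{-1}:t_3:t_3^{-1}).
\end{equation}
The open subset $U\subset Z$ on which $x_1x_2\ne0$ is isomorphic to
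$\CC^*\times\CC^2$, by
\begin{equation}\label{eq:chart}
(u,\xi,\eta)\longmapsto(1:\xi\eta:u:\xi\eta u^{-1}:\xi:\eta).
\end{equation}

\begin{prop}\label{prop:Y}
The following hold.
\begin{enumerate}
\item $Y$ is a smooth surface with canonical bundle $\O_Y(d-2)$. At a point of
$Y\cap U$ where $\xi\eta=0$, the functions $\xi,\eta$ are local coordinates on $Y$.
\item The map $(x:y:z:w)=(x_1:y_1:x_2+y_2:x_3+y_3)$ induces an isomorphism
$Y/W\cong X$.
\end{enumerate}
\end{prop}
\begin{proof}
On the \'etale covering $(\CC^*)^3$ of $T$, the equation of $Y$ is
$\sum_i(t_i^d+t_i^{-d})=0$. As above, $0$ is not a critical value, so $Y\cap T$ is
smooth.

At a point of $Y\setminus T$, all three products $x_iy_i$ vanish. Using $\Gamma$,
we may assume that $y_1=y_2=y_3=0$. Then $x_1^d+x_2^d+x_3^d=0$, so at least two of
the $x_i$ are non-zero, and we may assume that the point lies in $U$. The equation
of $Y$ in $U$ is
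\[
1+u^d+\xi^d+\eta^d+(\xi\eta)^d(1+u^{-d})=0.
\]
Where $\xi\eta=0$, the derivative of the left-hand side with respect to $u$ is
$du^{d-1}\ne0$. Hence $Y$ is smooth there, with local coordinates $\xi,\eta$. Thus
$Y$ is a smooth complete intersection of type $(2,2,d)$, and the adjunction formula
completes the proof of (1).

The homogeneous coordinate ring of $Z$ can be written as
\[
\CC[x,y,z,w][x_2,x_3]\big/(x_2^2-zx_2+xy,\ x_3^2-wx_3+xy),
\]
with $\sigma_2(x_2)=z-x_2$ and $\sigma_3(x_3)=w-x_3$. It is free over
$\CC[x,y,z,w]$ with basis $1,x_2,x_3,x_2x_3$, and its ring of $W$-invariants is
$\CC[x,y,z,w]$. In this ring, $\sum_i(x_i^d+y_i^d)$ equals the polynomial in
\eqref{eq:X}. Since taking invariants is exact, (2) follows.
\end{proof}

The torus $T$ acts on $Z$ by coordinatewise multiplication. Its $d$-torsion subgroup
\begin{equation}
G:=\{[t_1,t_2,t_3]\mid t_1^d=t_2^d=t_3^d=\pm1\}\cong(\ZZ/d\ZZ)^3
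\end{equation}
preserves $Y$ and is normalized by $\Gamma$. The characters of $T$ are the monomials
$t_1^at_2^bt_3^c$ with $a+b+c$ even. For such a monomial, set
\begin{equation}
\begin{aligned}
k_0&:=\tfrac12(a+b+c),&k_1&:=\tfrac12(a-b-c),\\
k_2&:=\tfrac12(-a+b-c),&k_3&:=\tfrac12(-a-b+c).
\end{aligned}
\end{equation}
This identifies the character lattice of $T$ with the lattice of vectors in $\ZZ^4$
of sum zero. The inverse is given by $(a,b,c)=(k_0+k_1,k_0+k_2,k_0+k_3)$. Therefore
\begin{equation}
\widehat G=\{k=(k_0,k_1,k_2,k_3)\in(\ZZ/d\ZZ)^4\mid k_0+k_1+k_2+k_3=0\}.
\end{equation}
We write $\chi_k$ for the character labelled by $k$, and $N_k\subset N(Y)$ for its
eigenspace.

\begin{prop}\label{prop:sym}
The dimension of $N_k$ is invariant under permutations of the entries of $k$. The
group $W$ acts on $\widehat G$ by
\[
\sigma_2k=-(k_2,k_3,k_0,k_1),\qquad\sigma_3k=-(k_3,k_2,k_1,k_0),
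\]
\[
\sigma_2\sigma_3k=(k_1,k_0,k_3,k_2).
\]
\end{prop}
\begin{proof}
The group $\Gamma$ acts on $(a,b,c)$ by signed permutations, with $\sigma_2$ and
$\sigma_3$ changing the signs of $b$ and $c$ respectively. This gives the formulas.
The $24$ elements which change an even number of signs permute the linear forms
$k_0,\dots,k_3$ faithfully, so they induce all permutations.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $k\in\widehat G$.
\begin{enumerate}
\item If some entry of $k$ is zero, then $\dim N_k\ge2$.
\item If two entries of $k$ are equal and non-zero, then $\dim N_k\ge1$.
\item If three entries of $k$ are equal and non-zero, then $\dim N_k\ge2$.
\end{enumerate}
Moreover, with $\varepsilon:=0$ for odd $d$ and $\varepsilon:=1$ for even $d$,
\begin{equation}\label{eq:main}
\rho(X_d)\ge1+\frac{(d-1)(7d-17)-\varepsilon(5d-6)}{2}.
\end{equation}
\end{thm}

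Expanding \eqref{eq:main} gives \eqref{eq:bound}. Together with
Proposition~\ref{prop:X}, this proves Theorem~\ref{thm:intro}. Comparison with
\eqref{eq:fermat} yields the next statement.

\begin{cor}
We have
\[
\liminf_{d\to\infty}\frac{\rho_{\max}(d)}{d^2}\ge\frac72,
\]
so that $\rho_{\max}(d)>\rho(\Phi_d)$ for all sufficiently large $d$. If
$\gcd(d,6)=1$, then
\[
\rho(X_d)-\rho(\Phi_d)\ge\frac{(d-1)(d-5)}2 .
\]
\end{cor}

The first degrees prime to $6$ give the following values.
\[
\begin{array}{c|cccc}
d&5&7&11&13\\\hline
\rho(\Phi_d)&37&91&271&397\\
\text{lower bound for }\rho(X_d)&37&97&301&445\\
h^{1,1}&45&147&671&1157
\end{array}
\]

\section{Proof}
By Proposition~\ref{prop:Y} and the adjunction formula, a smooth rational curve
$C\subset Y$ of degree $\delta$ satisfies
\begin{equation}\label{eq:self}
C^2=-2-\delta(d-2).
\end{equation}
We apply this to lines and to conics, and then count characters.

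\subsection{Lines}
For $\alpha,\beta\in\CC^*$, consider the line
\[
L(\alpha,\beta):=\{(\lambda:\mu:\alpha\lambda:\alpha^{-1}\mu:
\beta\lambda:\beta^{-1}\mu)\mid(\lambda:\mu)\in\PP^1\}\subset Z .
\]
It lies on $Y$ if $1+\alpha^d+\beta^d=1+\alpha^{-d}+\beta^{-d}=0$. Let $\omega$ be a
primitive cube root of unity. We obtain two sets of $d^2$ lines on $Y$, given by
$(\alpha^d,\beta^d)=(\omega,\omega^2)$ and by $(\alpha^d,\beta^d)=(\omega^2,\omega)$.

\begin{lem}\label{lem:lines}
If $k_0=0$, then $\dim N_k\ge2$.
\end{lem}
\begin{proof}
A point of $L(\alpha,\beta)$ determines $(\alpha,\beta)$, through $(x_1:x_2:x_3)$ if
$\lambda\ne0$ and through $(y_1:y_2:y_3)$ if $\mu\ne0$. So the $2d^2$ lines are
pairwise disjoint. Each has self-intersection $-d$ by \eqref{eq:self}. Hence their
classes in $N(Y)$ are linearly independent.

The element $[t_1,t_2,t_3]\in G$ sends $L(\alpha,\beta)$ to
$L(\alpha t_2/t_1,\beta t_3/t_1)$. Thus each of the two sets is a single $G$-orbit,
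with stabilizer
\begin{equation}\label{eq:H}
H:=\{[s,s,s]\mid s^{2d}=1\}.
\end{equation}
It follows that $N(Y)$ contains two copies of the regular representation of $G/H$.
Since $\chi_k([s,s,s])=(s^2)^{k_0}$, the character $\chi_k$ is trivial on $H$ exactly
when $k_0=0$.
\end{proof}

\subsection{Conics}
Let $\alpha,\gamma\in\CC^*$ satisfy $\alpha^d=\gamma^d=-1$, and choose $\beta$ with
$\beta^2=\gamma$. The smooth conic
\[
C(\alpha,\gamma):=\{(\lambda^2:\mu^2:\alpha\lambda^2:\alpha^{-1}\mu^2:
\beta\lambda\mu:\beta^{-1}\lambda\mu)\mid(\lambda:\mu)\in\PP^1\}\subset Z
\]
does not depend on the choice of $\beta$. It lies on $Y$, because
\[
1+\alpha^d=1+\alpha^{-d}=\beta^d+\beta^{-d}=0 .
\]
Its intersection with $T$ is given by $t_2/t_1=\alpha$ and $t_3^2=\gamma$. Denote by
$\mathcal C$ the set of these $d^2$ conics.

\begin{lem}\label{lem:gram}
In terms of Kronecker's delta,
\[
C(\alpha,\gamma)\cdot C(\alpha',\gamma')
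=2\delta_{\alpha\alpha'}-2d\,\delta_{\alpha\alpha'}\delta_{\gamma\gamma'} .
\]
\end{lem}
\begin{proof}
The self-intersection is $2-2d$ by \eqref{eq:self}. Every point of
$C(\alpha,\gamma)$ determines $\alpha$, so conics with different $\alpha$ are
disjoint.

For $\gamma\ne\gamma'$, the conics $C(\alpha,\gamma)$ and $C(\alpha,\gamma')$ meet
exactly at the two points with $\lambda\mu=0$. The point with $\mu=0$ is
$(u,\xi,\eta)=(\alpha,0,0)$ in the chart \eqref{eq:chart}. In the local coordinates
$\xi,\eta$ on $Y$, the two conics are $\xi=\gamma\eta$ and $\xi=\gamma'\eta$, so they
meet transversally. The point with $\lambda=0$ is reduced to this case by
$\sigma_1\sigma_2\sigma_3$, which sends $C(\alpha,\gamma)$ to
$C(\alpha^{-1},\gamma^{-1})$ and exchanges $\lambda$ and $\mu$.
\end{proof}

The element $[t_1,t_2,t_3]\in G$ sends $C(\alpha,\gamma)$ to
$C(\alpha t_2/t_1,\gamma t_3^2)$. So each conic in $\mathcal C$ has stabilizer
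\[
K:=\{[s,s,1]\mid s^d=1\}.
\]
Since $|G/K|=d^2$, the set $\mathcal C$ is a single orbit. As
$\chi_k([s,s,1])=s^{k_0-k_3}$, the character $\chi_k$ is trivial on $K$ exactly when
$k_0=k_3$. Fix $C\in\mathcal C$, and for such $k$ define
\begin{equation}
c_k:=\sum_{g\in G/K}\chi_k(g)^{-1}[gC]\in N_k .
\end{equation}

\begin{lem}\label{lem:one}
If $k_0=k_3\ne0$, then $\langle c_k,c_k\rangle=-2d^3$. In particular,
$\dim N_k\ge1$.
\end{lem}
\begin{proof}
Let $G'\subset G$ be the subgroup defined by $t_1=t_2$. Two conics $gC$ and $g'C$
have the same parameter $\alpha$ if and only if $gG'=g'G'$. By Lemma~\ref{lem:gram},
\[
\langle c_k,c_k\rangle
=2\sum_{gG'\in G/G'}\Big|\sum_{h\in G'/K}\chi_k(gh)\Big|^2-2d\cdot d^2 .
\]
The group $G'$ contains the group $H$ of \eqref{eq:H}, and $\chi_k$ is non-trivial on
$H$ because $k_0\ne0$. Hence every inner sum vanishes.
\end{proof}

\begin{lem}\label{lem:two}
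If $k_0=k_2=k_3\ne0$, then $\dim N_k\ge2$.
\end{lem}
\begin{proof}
Let $\tau\in\Gamma$ exchange the indices $2$ and $3$. It acts on $\widehat G$ by
exchanging $k_2$ and $k_3$, so it fixes $k$. Thus $c'_k:=\tau_*c_k$ belongs to $N_k$,
and $\langle c'_k,c'_k\rangle=-2d^3$.

We count the intersections of conics in $\mathcal C$ with conics in $\tau\mathcal C$.
On a conic in $\mathcal C$, the points outside $T$ satisfy $x_3=y_3=0$, while no point
of a conic in $\tau\mathcal C$ does. So all intersection points lie in $T$, and they
satisfy
\[
(t_2/t_1)^d=(t_3/t_1)^d=(t_3^2)^d=-1 .
\]
The characters $t_2/t_1$, $t_3/t_1$, $t_3^2$ form a basis of the character lattice of
$T$. Hence there are at most $d^3$ such points.

A point of $T$ lies on at most one conic of each set. Inside $T$, these conics are
cosets of the distinct subtori $\{[s,s,1]\}$ and $\{[s,1,s]\}$, so they meet
transversally. Therefore
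\[
\sum_{C_1\in\mathcal C}\ \sum_{C_2\in\tau\mathcal C}C_1\cdot C_2\le d^3,
\]
and all terms of this sum are non-negative. The coefficients of $c_k$ and $c'_k$ have
absolute value one, so $|\langle c_k,c'_k\rangle|\le d^3$. The Gram determinant of
$c_k,c'_k$ is then at least $4d^6-d^6>0$, and the two classes are linearly
independent.
\end{proof}

By Proposition~\ref{prop:sym}, Lemmas~\ref{lem:lines}, \ref{lem:one} and
\ref{lem:two} imply statements (1), (2) and (3) of Theorem~\ref{thm:main}.

\subsection{Counting characters}
It remains to prove \eqref{eq:main}. Put
\[
\Omega:=\{k\in\widehat G\mid k_0+k_2\ne0,\ k_0+k_3\ne0\}.
\]
For $k\in\Omega$ we also have $k_1+k_3\ne0$ and $k_1+k_2\ne0$. Define
\[
m(k):=\begin{cases}
2&\text{if some entry of $k$ is zero},\\
\#\{(i,j)\mid i<j,\ k_i=k_j\}&\text{otherwise}.
\end{cases}
\]

\begin{lem}\label{lem:count}
We have
\[
\sum_{k\in\Omega}m(k)\ge8(d-1)^2-4(d-1)+\big(6(d-1)-4\varepsilon\big)(d-3).
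\]
\end{lem}
\begin{proof}
If $k_0=0$ or $k_1=0$, then $k\in\Omega$ means that $k_2,k_3\ne0$. If $k_2=0$ or
$k_3=0$, it means that $k_0,k_1\ne0$. So for each $i$, exactly $(d-1)^2$ elements of
$\Omega$ have $k_i=0$. The elements with more than one zero entry are $(0,0,q,-q)$ and
$(q,-q,0,0)$ with $q\ne0$. Hence $4(d-1)^2-2(d-1)$ elements of $\Omega$ have a zero
entry, and each contributes $2$.

Now fix $i<j$, and count the elements of $\Omega$ without zero entries for which
$k_i=k_j$. Write $k_i=k_j=p$, and let $q$ and $-2p-q$ be the other two entries. If
$(i,j)$ is $(0,1)$ or $(2,3)$, the conditions are
\[
p\ne0,\qquad q\notin\{0,-p,-2p\},
\]
which leave at least $(d-1)(d-3)$ possibilities. For each of the other four pairs, the
conditions are
\[
2p\ne0,\qquad q\notin\{0,-p,-2p\},
\]
which leave $(d-1-\varepsilon)(d-3)$ possibilities. Summing over the six pairs
finishes the proof.
\end{proof}

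Call $k$ {\em doubled} if its four positions can be split into two pairs so that the
entries within each pair are equal. Let $\Sigma\subset\Omega$ be the set of elements
which are not doubled. By Proposition~\ref{prop:sym}, $\sigma_2$ fixes $k$ only if
$k_0+k_2=0$, $\sigma_3$ fixes $k$ only if $k_0+k_3=0$, and $\sigma_2\sigma_3$ fixes $k$
only if $k$ is doubled. Thus every element of $\Sigma$ has trivial stabilizer in $W$.

Suppose that $k\in\Omega$ is doubled, with values $p$ and $q$ on the two pairs. Then
$2(p+q)=0$. At least one of $k_0+k_2$ and $k_0+k_3$ equals $p+q$, so $p+q\ne0$. Hence
$d$ is even and $p+q=d/2$. Each of the three splittings therefore accounts for at most
$\varepsilon d$ elements of $\Omega$. Furthermore, $m(k)$ is at most twice the number
of splittings for which $k$ is doubled: it is $2$ if $p\neq q$, and $6$ if $p=q$.
Consequently,
\begin{equation}\label{eq:doubled}
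\sum_{k\in\Omega\setminus\Sigma}m(k)\le6\varepsilon d .
\end{equation}

Finally, let $k\in\Sigma$. Statements (1) and (2) of Theorem~\ref{thm:main} give
$\dim N_k\ge m(k)$, unless $k$ has no zero entry and exactly three equal entries. In
that case $m(k)=3$, and statement (3) gives $\dim N_k\ge m(k)-1$. There are at most
$4(d-1)$ such elements. Combining this with Lemma~\ref{lem:count} and
\eqref{eq:doubled}, we obtain
\begin{align*}
\sum_{k\in\Sigma}\dim N_k
&\ge8(d-1)^2-8(d-1)+\big(6(d-1)-4\varepsilon\big)(d-3)-6\varepsilon d\\
&=2(d-1)(7d-17)-2\varepsilon(5d-6).
\end{align*}
Since $|W|=4$, Lemma~\ref{lem:quot} and Proposition~\ref{prop:Y} now give
\eqref{eq:main}. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{AS}
\bibitem[Ao]{Ao} N.~Aoki,
\emph{On some arithmetic problems related to the Hodge cycles on the Fermat varieties},
Math. Ann. \textbf{266} (1983), 23--54.

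\bibitem[AS]{AS} N.~Aoki and T.~Shioda,
\emph{Generators of the N\'eron--Severi group of a Fermat surface},
in: Arithmetic and Geometry, Vol.~I, Progr. Math. \textbf{35}, Birkh\"auser, 1983, 1--12.

\bibitem[Be]{Be} A.~Beauville,
\emph{Some surfaces with maximal Picard number},
J. \'Ec. polytech. Math. \textbf{1} (2014), 101--116.

\bibitem[Ch]{Ch} S.~V.~Chmutov,
\emph{Examples of projective surfaces with many singularities},
J. Algebraic Geom. \textbf{1} (1992), 191--196.

\bibitem[RS]{RS} S.~Rams and M.~Sch\"utt,
\emph{The Barth quintic surface has Picard number 41},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 533--549.

\bibitem[Sc]{Sc} M.~Sch\"utt,
\emph{Quintic surfaces with maximum and other Picard numbers},
J. Math. Soc. Japan \textbf{63} (2011), 1187--1201.

\bibitem[Sh]{Sh} T.~Shioda,
\emph{On the Picard number of a Fermat surface},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1982), 725--734.
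\end{thebibliography}
\end{document}
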